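\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CH}{CH}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newenvironment{stmt}[1]{\head{#1}\itshape}{\par}
\newcommand{\pf}[1][Proof]{\par\bigskip\noindent{\em #1.}\ }
\newcommand{\done}{\hfill$\square$\par\bigskip}

\title{The Theorems of Gaeta and Rao\\ for Gorenstein Biliaison}
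\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be any normal ACM projective scheme of dimension at least two. We give
necessary and sufficient conditions, in terms of ACM sheaves, for the Gorenstein
biliaison class of a codimension two subscheme of $X$ to be determined by its Rao
module or, in higher dimension, its Rao complex. We also remove the extra
hypotheses from the criterion of Casanellas and Hartshorne for the ACM subschemes
to form one class. An arithmetically Gorenstein threefold shows that the first
property is strictly stronger than the second. When every ACM sheaf is a summand
of a layered sheaf, we classify all biliaison classes. This applies to nonsingular
ACM surfaces containing a line, to products of projective lines, and to the Segre
cubic.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

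Liaison of space curves rests on two theorems. By Gaeta's theorem the
arithmetically Cohen--Macaulay (ACM) curves form a single class \cite{PS}. By
Rao's theorem the even liaison class of any curve is determined by its Rao module
\cite{R}. We ask on which normal ACM schemes $X$ these theorems remain true for
Gorenstein biliaison in codimension two.

Casanellas and Hartshorne \cite{CH} related this question to layered sheaves, the
successive extensions of rank one ACM sheaves. They found two conditions (B) and
(C) that are necessary for Gaeta's theorem. They proved them sufficient when $X$
is arithmetically Gorenstein, or when the rank one ACM sheaves generate the divisor
class group as a monoid \cite[4.2, 4.3]{CH}. For Rao's theorem they gave a
sufficient condition: $X$ is an arithmetically Gorenstein threefold, (C) holds, and
every orientable ACM sheaf is layered \cite[4.7]{CH}. Their applications depend on
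knowing all ACM sheaves on $X$. Later they showed that certain Ulrich bundles on a
cubic surface are summands of layered sheaves \cite[\S6]{CH2}; see also the survey
\cite{H3}. There is a parallel theory for the coarser relation of Gorenstein
liaison \cite{CDH}, recently extended by Somasundaram \cite{So}.

Our first theorem $(3.1)$ says that Gaeta's theorem is equivalent to (B) $+$ (C)
on every normal ACM scheme. Under (B) alone it identifies the set of ACM classes
with a group. Our second theorem $(3.3)$ says that Rao's theorem is equivalent to
(B) $+$ (C) $+$ (D), in any dimension and again with no further hypothesis. For
locally Cohen--Macaulay subschemes of a locally Gorenstein $X$ of dimension at
least three, the new condition (D) asks that every ACM vector bundle be a direct
summand of a layered sheaf, and it is enough to test one bundle $(4.2)$. One might
hope that (D) follows from (B) and (C), so that Gaeta's theorem would imply Rao's.
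We show that this fails even for arithmetically Gorenstein threefolds $(6.1)$.

If every ACM sheaf is a summand of a layered sheaf, we describe all biliaison
classes, whether or not (B) and (C) hold. They are classified by the Rao complex
and an element of a Grothendieck group. On a nonsingular $X$ of dimension at least
three, the hypothesis is also necessary for this classification $(4.4)$. It can be
checked without classifying ACM sheaves. We find, for instance, that Rao's theorem
holds on the Segre cubic $(5.4)$, and that each Rao module belongs to exactly two
classes of curves on $\PP^1\times\PP^1\times\PP^1$ $(5.3)$.

Sections 1 and 2 prepare the tools, starting from the criterion for biliaison
\cite[3.1]{CH}. The main theorems are proved in Section 3, and the classification
in Section 4. Section 5 treats the varieties to which the classification applies,
and Section 6 gives the counterexample.

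\section{Biliaison and layered modules}

We work over an algebraically closed field $k$. Throughout, $X$ is a normal ACM
projective scheme of dimension $n\ge2$. Its homogeneous coordinate ring $S$ is a
normal Cohen--Macaulay domain of dimension $d=n+1$, with irrelevant ideal $\m$ and
canonical module $\omega$. A {\em subscheme} $V$ will be a nonempty closed
subscheme of $X$ of pure codimension two without embedded components, and
$I_V\subseteq S$ is its saturated ideal. {\em Biliaison} means Gorenstein biliaison
on $X$. It is generated by the linear equivalences $V'\sim V+mH$ on ACM divisors of
$X$, where $H$ is the hyperplane class.

Unless we say otherwise, modules are graded and finitely generated, and maps have
degree zero. The modules $\Hom$ and $\Ext$ include all degrees. We write
$\Omega^iM$ for an $i$th syzygy and put $M^\omega=\Hom(M,\omega)$. A direct sum of
twists of $\omega$ is called {\em $\omega$-free}. The functor $H^0_*$ identifies ACM
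sheaves with maximal Cohen--Macaulay (MCM) modules \cite[2.1]{CH}, and it respects
their exact sequences because $n\ge2$. First Chern classes are taken in the group
$\Cl$ of Weil divisor classes of $X$ modulo $H$. A module is {\em orientable} if
$c_1=0$.

\head{Definition.} A module is {\em layered} if it has a finite filtration, called
a {\em layering}, whose factors are MCM of rank one. We allow the zero module.

\bigskip
Free and $\omega$-free modules are layered. The layered modules are closed under
twists, extensions and $(\cdot)^\omega$, and so is the class of their direct
summands. As in \cite{CH}, let $G'$ be the Grothendieck group of layered modules,
with relations from exact sequences and with $[F]=[F(1)]$.

Let $K$ be the Grothendieck group of all modules, on which $h$ acts by
$h[M]=[M(1)]$. Let $\Lambda\subseteq K$ be the subgroup generated by the rank one
MCM modules, and put
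\[
\Kb=K/(1-h)\Lambda .
\]
There are natural maps $G'\to\Kb\to\ZZ\oplus\Cl$, the second being $(\rank,c_1)$.

\head{Definition.} A {\em cover} is a surjection with layered kernel. For
$\gamma\in G'$ we write $M\equiv M'+\gamma$ if there are covers $N\to M$ and
$N\to M'$ whose kernels $F$ and $F'$ satisfy $[F']-[F]=\gamma$. When $\gamma=0$ we
write $M\equiv M'$. A module is {\em resolvable} if it has a cover by a layered
module.

\begin{stmt}{Lemma 1.1.}
{\em a)} A cover $M\to M'$ with kernel $F$ gives $M\equiv M'+[F]$.

{\em b)} If $M\equiv M'+\gamma$ and $M'\equiv M''+\gamma'$, then
$M'\equiv M-\gamma$ and $M\equiv M''+(\gamma+\gamma')$. The relation is preserved
by twisting both modules or adding the same summand to both.

{\em c)} If $M\equiv M'+\gamma$, then $[M]-[M']$ is the image of $\gamma$ in $\Kb$.

{\em d)} $M$ is resolvable if and only if $M\equiv0+\gamma$ for some $\gamma$. This
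$\gamma$ is unique; we call it $\chi(M)$.
\end{stmt}

\pf Covers are stable under base change and composition, and the classes of the
kernels add under composition. Transitivity follows by taking a fibre product over
$M'$. For uniqueness in d), note that $0\equiv0+\gamma$ forces $\gamma=0$, since
both kernels equal $N$. The rest is immediate. \done

The following is \cite[3.1]{CH}, translated by $H^0_*$.

\begin{stmt}{Theorem 1.2 (Casanellas--Hartshorne).}
Subschemes $V,V'$ lie in one biliaison class if and only if, for some $a$, there
are covers $N\to I_V$ and $N\to I_{V'}(a)$ whose kernels have layerings with the
same factors up to order and twist.
\end{stmt}

\bigskip
The next statement is implicit in the proof of \cite[4.3]{CH}, where it comes from
two exchange lemmas. We deduce it directly.

\begin{stmt}{Proposition 1.3.}
Subschemes $V,V'$ lie in one biliaison class if and only if $I_V\equiv I_{V'}(a)$
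for some $a$.
\end{stmt}

\pf Necessity follows from $(1.2)$. For sufficiency, let $A$ be the free abelian
group on the rank one MCM modules up to twist. For a layering $\lambda$, let
$|\lambda|\in A$ be the sum of its factors. The differences $|\mu'|-|\mu|$, where
$\mu,\mu'$ are layerings of one module, form a subgroup $A_0$, as one sees by
taking direct sums. Choosing layerings defines a homomorphism $G'\to A/A_0$.

Now take covers $N\to I_V$ and $N\to I_{V'}(a)$ whose kernels $F,F'$ have the same
class in $G'$, and let $\lambda,\lambda'$ be layerings of $F,F'$. Then
$|\lambda|+|\mu|=|\lambda'|+|\mu'|$ for two layerings $\mu,\mu'$ of some module
$L$. Replace $N$ by $N\oplus L$, with $L$ mapping to zero, and apply $(1.2)$. \done

We also need a form of Bourbaki's theorem; compare \cite[2.6]{H2}.

\begin{stmt}{Lemma 1.4.}
Let $N$ be reflexive, and let $\gamma\in G'$ satisfy $\rank\gamma=\rank N-1$ and
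$c_1(\gamma)=c_1(N)$. Then $N\equiv I_V(a)+\gamma$ for some subscheme $V$ and some
$a$.
\end{stmt}

\pf After adding a layered summand to $N$, we may assume
$\gamma=[L_1]+\dots+[L_r]$ with $L_i$ MCM of rank one. Suppose $M$ is torsion-free
of rank $\ge2$, with $\depth M_\p\ge2$ whenever $\hgt\p\ge3$. For $b\gg0$ the sheaf
associated to $\Hom(L_i,M)(b)$ is globally generated, and it is locally free of
rank $\ge2$ outside a set of codimension two. So a general map $L_i(-b)\to M$ is
injective, with cokernel locally free in codimension one. By the depth lemma, the
cokernel is torsion-free and satisfies the same depth condition.

Starting from $N$, we reach in $r$ steps an orientable torsion-free module $I(a)$
of rank one, with $N\equiv I(a)+\gamma$. By the depth condition, either $I$ is an
unmixed ideal of height two or $I=S$. In the second case use $S\equiv I_V$, where
$V$ is a complete intersection in $X$; this follows from the Koszul complex. \done

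\section{The Rao complex}

The functor $D={\bf R}\Hom(\cdot,\omega)$ is a duality on the bounded derived
category of graded $S$-modules.

\head{Definition.} Put $T(M)=\tau_{\ge2}D(M)$. The {\em Rao complex} of a subscheme
$V$ is $T(I_V)$. A bounded complex $T$ is {\em admissible} if $H^i(T)=0$ for $i<2$
and $H^i(T)$ has codimension at least $i+2$ for all $i$.

\bigskip
This is the truncated dualizing complex used in liaison by Schenzel \cite{Sch}. Its
cohomology modules are the duals of $H^{n-i}_*(\cI_V)$, for $2\le i\le n-1$. For
$n=3$ it therefore carries the same information as the Rao module. Its support is
the locus where $S/I_V$ is not Cohen--Macaulay, so it vanishes exactly when $V$ is
ACM. It is admissible by local duality, since $\depth(I_V)_\p\ge2$ for
$\hgt\p\ge3$.

We say $N$ is of {\em ${\mathcal N}$-type} if $\Ext^1(N,\omega)=0$. Thus $N$ is MCM
if and only if it is of ${\mathcal N}$-type and $T(N)=0$.

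\begin{stmt}{Lemma 2.1.}
{\em a)} A surjection $N\to M$ with MCM kernel induces an isomorphism
$T(M)\to T(N)$. If $M$ is of ${\mathcal N}$-type, so is $N$.

{\em b)} Every module $M$ has a cover, with $\omega$-free kernel, by a module of
${\mathcal N}$-type.
\end{stmt}

\pf For a), use the long exact sequence of $\Ext(\cdot,\omega)$. For b), take the
extension defined by homogeneous generators of $\Ext^1(M,\omega)$. \done

In particular the Rao complex, up to twist, is a biliaison invariant.

Next we attach a module to an admissible complex $T$. This extends the
construction in the proof of \cite[4.7]{CH}, and is related to the Horrocks data of
\cite{MR}. Let $P^\bullet$ be the minimal free resolution of $T$, and let
$P^{\ge0}$ be the subcomplex of terms in degrees $\ge0$. Since
$\Ext^j(H^i(T),\omega)=0$ for $j<i+2$, the complex $(P^\bullet)^\omega$ is exact in
degrees $\le1$. Put
\[
N_T=\operatorname{coker}\bigl((P^1)^\omega\to(P^0)^\omega\bigr)
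   =\ker\bigl((P^{-1})^\omega\to(P^{-2})^\omega\bigr).
\]
Then $N_T$ is reflexive and has a finite $\omega$-free resolution, so $c_1(N_T)$
is a multiple of $c_1(\omega)$. Also $D(N_T)=P^{\ge0}$. Hence $N_T$ is of
${\mathcal N}$-type and $T(N_T)=T$. Writing $W=(P^0)^\omega$, we have
\begin{equation}\label{NT}
0\to U\to W\stackrel{\pi}{\to}N_T\to0,\qquad U^\omega=Z_T:=\ker(P^1\to P^2).
\end{equation}
If $T=M[-i]$ for a module $M$, then $Z_T=\Omega^iM$.

\begin{stmt}{Lemma 2.2.}
Let $N$ be of ${\mathcal N}$-type. Every morphism $T\to T(N)$ is induced by a map
$N\to N_T$. If two maps induce the same morphism, their difference factors through
$\pi$. Every automorphism of $T$ is induced by an automorphism of $N_T$.
\end{stmt}

\pf By duality, maps $N\to N_T$ are the same as morphisms $P^{\ge0}\to D(N)$. Map
$P^{\ge0}$ into the triangle $N^\omega\to D(N)\to T(N)\to N^\omega[1]$. Morphisms
from $P^{\ge0}$ to $T(N)$ are the same as morphisms from $\tau_{\ge2}P^{\ge0}=T$.
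All morphisms to $N^\omega[1]$ vanish. Every morphism to $N^\omega$ factors through
the projection $P^{\ge0}\to P^0$, which is $D(\pi)$. This proves the first two
statements. An automorphism of $T$ is represented by an automorphism of the minimal
complex $P^\bullet$, which gives the third. \done

Suppose $g:N\to N_T$ induces an isomorphism $T\to T(N)$, with $N$ of
${\mathcal N}$-type. Then $g$ induces isomorphisms on $\Ext^i(\cdot,\omega)$ for
all $i\ge1$. So we get an exact sequence
\begin{equation}\label{EN}
0\to E\to N\oplus W\stackrel{(g,\pi)}{\longrightarrow}N_T\to0
\qquad\mbox{with $E$ MCM.}
\end{equation}

\head{Definition.} A module $Z$ is {\em accessible} if every map from an MCM module
to $Z$ factors through a layered module.

\bigskip
For $E$ MCM, maps $U\to E$ correspond naturally to maps $E^\omega\to U^\omega$.
Hence $Z_T$ is accessible if and only if every map from $U$ to an MCM module
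factors through a layered module.

By Auslander and Buchweitz \cite{AB}, every module $Z$ has an {\em MCM
approximation} $0\to Y\to A\to Z\to0$, where $A$ is MCM and $Y$ has a finite
$\omega$-free resolution. Note that $\Ext^i(E,Y)=0$ for $E$ MCM and $i>0$.

\begin{stmt}{Lemma 2.3.}
{\em a)} $Z$ is accessible if and only if $A$ is a direct summand of a layered
module.

{\em b)} An extension of accessible modules is accessible.

{\em c)} Let $T$ be admissible. If $\Omega^i(S/\p)$ is accessible for all $i$ and
all homogeneous primes $\p$ in the support of $H^i(T)$, then $Z_T$ is accessible.
\end{stmt}

\pf a) Every map from an MCM module to $Z$ lifts to $A$, which gives one direction.
Conversely, factor $A\to Z$ through a layered module $F$, and lift $F\to Z$ to $A$.
The composite $A\to F\to A$ differs from the identity by a map $A\to Y$. This map
lifts to the first term $W_0$ of the resolution of $Y$. So the identity of $A$
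factors through $F\oplus W_0$.

b) Let $0\to Z'\to Z\to Z''\to0$ be exact, and take approximations $A',A''$ of the
ends, with kernels $Y',Y''$. The induced class in $\Ext^1(A'',Z')$ lifts to
$\Ext^1(A'',A')$, since $\Ext^2(A'',Y')=0$. The resulting extension of $A''$ by
$A'$ maps onto $Z$, with kernel an extension of $Y''$ by $Y'$. Every map from an
MCM module to $Z$ lifts to it, and it is a summand of a layered module by a).

c) Prime filtrations of the $H^i(T)$ build $T$, by finitely many triangles of
admissible complexes, from twists of the $(S/\p)[-i]$. Realize a triangle
$T'\to T\to T''$ by a termwise split exact sequence of free resolutions. Using a
resolution that is not minimal only adds a free summand to $Z_T$. For each of the
three complexes we have $\ker(P^1\to P^2)=\operatorname{coker}(P^{-1}\to P^0)$. So
these three modules form a short exact sequence, and b) applies. \done

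\section{The main theorems}

Let $\Gamma$ be the kernel of $(\rank,c_1):G'\to\ZZ\oplus\Cl$. The conditions of
\cite[\S4]{CH} are as follows.

\begin{itemize}
\item[(A)] The ACM subschemes form a single biliaison class.
\item[(B)] Every orientable MCM module is resolvable.
\item[(C)] The kernel of $c_1:G'\to\Cl$ is $\ZZ\cdot[S]$; that is, $\Gamma=0$.
\end{itemize}

Condition (C) appears in \cite{CH} in two forms: this one, and the statement that
the class of each orientable layered module is a multiple of $[S]$. Under either
hypothesis of \cite[4.3]{CH} they agree, because every layered module has a layered
partner with opposite $c_1$. In general we use the form above. The theorem shows
that it is necessary for (A).

\begin{stmt}{Theorem 3.1.}
Let $X$ be any normal ACM scheme of dimension $\ge2$.

{\em a)} The map $V\mapsto\chi(I_V)-[S]$ is a bijection from the set of biliaison
classes of subschemes with resolvable ideal onto $\Gamma$. These subschemes are
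ACM.

{\em b)} Every ACM subscheme has a resolvable ideal if and only if {\em (B)} holds.

{\em c)} {\em (A)} $\Leftrightarrow$ {\em (B)} $+$ {\em (C)}.
\end{stmt}

\begin{stmt}{Lemma 3.2.}
If {\em (B)} holds, then every MCM module $E$ with $c_1(E)\in\ZZ\cdot c_1(\omega)$
is resolvable.
\end{stmt}

\pf If $M\oplus M'$ and $M'$ are resolvable, then so is $M$, because
$M\oplus M'\equiv M+\chi(M')$. Since $\omega\oplus\Omega\omega$ is orientable,
$\Omega\omega$ is resolvable. Adding copies of $\omega$ or of $\Omega\omega$ makes
$E$ orientable, so $E$ is resolvable. \done

\pf[Proof of $(3.1)$] a) The map is well defined and injective by $(1.1)$ and
$(1.3)$. Given $\gamma\in\Gamma$, Lemma $1.4$ gives $S\equiv I_V(a)-\gamma$, so
$\chi(I_V)=[S]+\gamma$. A resolvable ideal has $T(I_V)=0$ by $(2.1)$, so $V$ is
ACM.

b) Assume (B), and let $V$ be ACM. By $(2.1)$ there is a cover $E\to I_V$ with $E$
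MCM and with $\omega$-free kernel. Then $E$ is resolvable by $(3.2)$, hence so is
$I_V$. Conversely, let $E$ be an orientable MCM module of rank $r$. By $(1.4)$ we
have $E\equiv I_V(a)+(r-1)[S]$, and $V$ is ACM by $(2.1)$. If $I_V$ is resolvable,
so is $E$.

c) The ideal of a complete intersection is resolvable. So (A) implies that all ACM
subschemes have resolvable ideals. Now apply a) and b). \done

To treat subschemes that are not ACM, fix a closed subset $\Sigma\subseteq X$ and
consider two more conditions.

\begin{itemize}
\item[(R$_\Sigma$)] Two subschemes that are locally Cohen--Macaulay outside
$\Sigma$ lie in one biliaison class if and only if their Rao complexes are
isomorphic up to twist.
\item[(D$_\Sigma$)] Let $\p$ be $\m$ or the ideal of a subvariety of $\Sigma$, and
let $2\le i\le\hgt\p-2$. Then $\Omega^i(S/\p)$ is accessible.
\end{itemize}

For $\Sigma=\emptyset$ we write (R) and (D). So (R) is Rao's theorem for locally
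Cohen--Macaulay subschemes, and (R$_X$) is Rao's theorem for all subschemes.
Condition (D) says that the MCM approximations of the $n-2$ modules
$\Omega^2k,\dots,\Omega^{n-1}k$ are summands of layered modules.

\begin{stmt}{Theorem 3.3.}
Let $X$ be any normal ACM scheme of dimension $\ge2$, and let $\Sigma\subseteq X$
be closed. Then
\[
({\rm R}_\Sigma)\ \Longleftrightarrow\ ({\rm B})+({\rm C})+({\rm D}_\Sigma).
\]
\end{stmt}

We first prove that (D$_\Sigma$) is necessary. For later use we do this under a
hypothesis weaker than (R$_\Sigma$).

\begin{stmt}{Proposition 3.4.}
Let $T\ne0$ be admissible. Suppose that $V$ and $V'$ lie in one biliaison class
whenever, for some $a,a'$, we have $T(I_V(a))\cong T\cong T(I_{V'}(a'))$ and
$[I_V(a)]=[I_{V'}(a')]$ in $\Kb$. Then $Z_T$ is accessible.
\end{stmt}

\pf With the notation of \eqref{NT}, let $u:U\to E$ be a map to an MCM module. We
must factor $u$ through a layered module. It is enough to factor
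$(u,0):U\to E\oplus\Omega E$, so we may assume $[E]=r[S]$ in $\Kb$. Pushing out
\eqref{NT} along $u$ gives
\[
0\to E\to N\stackrel{g}{\to}N_T\to0
\]
and a map $w:W\to N$ with $gw=\pi$ and $w|_U=u$. The module $N$ is reflexive, being
an extension of reflexive modules over a normal domain.

Choose a combination $\gamma$ of $[S]$ and $[\omega]$ with
$\rank\gamma=\rank N_T-1$ and $c_1(\gamma)=c_1(N_T)$. By $(1.4)$,
\[
N\equiv I_V(a)+(\gamma+r[S]),\qquad N_T\equiv I_{V'}(a')+\gamma
\]
for some subschemes $V,V'$. By $(1.1)$ and $(2.1)$ the hypothesis applies to them.
Thus $I_V(a)\equiv I_{V'}(a'+c)$ for some $c$. Then $T\cong T(-c)$, and so $c=0$
because $T\ne0$. Consequently there are covers
\[
q:N'\to N,\qquad q':N'\to N_T .
\]

We now adjust these maps to make them compatible with $g$. The module $N'$ is of
${\mathcal N}$-type, and both $gq$ and $q'$ induce isomorphisms $T\to T(N')$. By
$(2.2)$, after composing $q'$ with an automorphism of $N_T$ we may assume that they
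induce the same one. Then $gq-q'=\pi s$ for some $s:N'\to W$. The map $v=q-ws$
satisfies $gv=q'$.

Let $F$ be the kernel of $(q',\pi):N'\oplus W\to N_T$. It is an extension of $W$ by
$\ker q'$, so it is layered, and it contains $0\oplus U$. The map
$(v,w):N'\oplus W\to N$ commutes with the maps to $N_T$, so it sends $F$ into $E$.
The composite $U\to F\to E$ is $w|_U=u$. \done

\pf[Proof of $(3.3)$] Assume (R$_\Sigma$). Then (A) holds, so (B) and (C) hold by
$(3.1)$. Applying $(3.4)$ to $T=(S/\p)[-i]$ gives (D$_\Sigma$).

Conversely, assume the three conditions. Let $V,V'$ be locally Cohen--Macaulay
outside $\Sigma$, with $T=T(I_V)\cong T(I_{V'}(a))$. By $(2.3)$, $Z_T$ is
accessible. Take a cover $N\to I_V$ as in $(2.1)$b), and use $(2.2)$ to form the
sequence \eqref{EN}. The inclusion $W\to N\oplus W$ sends $U$ into $E$, and
\eqref{EN} is the pushout of \eqref{NT} along this map. Factor it as $U\to F\to E$
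with $F$ layered, and form the pushout in two steps. We obtain exact sequences
\[
0\to F\to N_F\to N_T\to0,\qquad 0\to F\to N_F\oplus E\to N\oplus W\to0 .
\]
Hence $N\oplus W\equiv N_T\oplus E$.

The first Chern classes of $N$, $W$ and $N_T$ are multiples of $c_1(\omega)$, so
the same is true of $E$. By $(3.2)$, $E$ is resolvable. Therefore
$I_V\equiv N_T+\gamma$ for some $\gamma\in G'$. In the same way
$I_{V'}(a)\equiv N_T+\gamma'$. The elements $\gamma,\gamma'$ have the same rank and
first Chern class, so they are equal by (C). Thus $I_V\equiv I_{V'}(a)$, and
$(1.3)$ finishes the proof. \done

\head{Remark 3.5.} If every orientable MCM module is layered, then (B) holds. So
does (D$_X$), because $A\oplus\Omega A$ is orientable for every MCM module $A$.
Thus $(3.3)$ contains \cite[4.7]{CH}. On the Veronese surface $\Gamma\cong2\ZZ$,
and $(3.1)$ gives the count of \cite[5.6]{CH}.

\section{Summands of layered sheaves}

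We begin by showing that one module controls all ACM vector bundles. Case a) below
is the graded form of a theorem of Takahashi \cite[2.4]{T}. The infinite extension
in the proof is the construction of Eklof and Trlifaj \cite{ET}.

\begin{stmt}{Proposition 4.1.}
Suppose one of the following modules is accessible:
\begin{itemize}
\item[{\em a)}] $\Omega^{n+1}k$;
\item[{\em b)}] $\Omega^{n-1}k$;
\item[{\em c)}] the ideal $\p$ of a point of $X$, when $n=2$.
\end{itemize}
Then every ACM vector bundle is a direct summand of a layered sheaf.
\end{stmt}

\pf Let $A$ be an MCM approximation of the module in question; we specify it below
in each case. It is a summand of a layered module by $(2.3)$. Let $E$ be the module
of an ACM vector bundle, and take $0\to M_0\to P\to E\to0$ with $P$ free. Given
$M_j$, generators of $\Ext^1(A,M_j)$ define an extension $M_j\subseteq M_{j+1}$
whose quotient is a sum of twists of $A$, and for which
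$\Ext^1(A,M_j)\to\Ext^1(A,M_{j+1})$ is zero. All $M_j$ are MCM. Their union $M$,
which need not be finitely generated, has $\Ext^1(A,M)=0$. We claim that
\begin{equation}\label{van}
\Ext^{d+1}(k,M)=0 .
\end{equation}

Assume this for the moment. Since $E$ is locally free away from $\m$, each
$\Ext^i(E,M)$ with $i>0$ is killed by a power of $\m$. We choose homogeneous
parameters $y_1,\dots,y_d$ successively, and put $E_j=E/(y_1,\dots,y_j)E$. By
induction and the long exact sequence, each $\Ext^i(E_j,M)$ with $i>j$ is killed by
a power of $\m$. So we may choose $y_{j+1}$ to kill $\Ext^{j+1}(E_j,M)$. Up to
twist, this module then embeds in $\Ext^{j+2}(E_{j+1},M)$. Thus $\Ext^1(E,M)$
embeds in $\Ext^{d+1}(E_d,M)$, which vanishes by \eqref{van} because $E_d$ has
finite length. Hence the pushout of $0\to M_0\to P\to E\to0$ to some $M_j$ splits.
Its middle term is an extension of $M_j/M_0$ by $P$, so it is a summand of a layered
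module. The same then holds for $E$.

It remains to prove \eqref{van}. In case a) take $A=\Omega^dk$, and there is
nothing to do.

In case b) put $Z=\Omega^{d-2}k$. Linear generators of $\m$ give a sequence
$0\to\omega\to\omega(1)^e\to Y\to0$, whose class $\varepsilon$ generates
$\Ext^1(Y,\omega)=k$. The generator $\eta$ of
$\Ext^2(Z,\omega)=\Ext^d(k,\omega)=k$ is killed by $\m$. So it is the Yoneda
product of $\varepsilon$ with an extension $0\to Y\to A\to Z\to0$. The long exact
sequence of $\Ext(\cdot,\omega)$ shows that $A$ is MCM, and we use this
approximation.

Put $B=\Hom(\omega,M)$. If $\varphi\in B$ and $\varphi_*\eta=0$, then
$\varphi_*\varepsilon$ comes from $\Ext^1(A,M)=0$. So $\varphi$ extends to
$\omega(1)^e$, which means $\varphi\in\m B$. Lift a homogeneous basis of $B/\m B$
to get a map $\psi:W'\to M$, where $W'$ is a possibly infinite sum of twists of
$\omega$. We have just shown that $\Ext^d(k,\psi)$ is injective.

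Choose homogeneous parameters $x_1,\dots,x_d$ such that multiplication by $x_1$ on
$S$ factors through a twist of $\omega$. Then $x_1M$ lies in the image of
$B\otimes\omega\to M$. Hence $x_1M\subseteq\psi(W')+\m^jM$ for every $j$. Put
$J=(x_1^2,\dots,x_d^2)$. For direct limits $L$ of MCM modules we have, up to twist,
natural isomorphisms
\[
\Ext^{d+i}_S(k,L)\cong\Ext^i_{S/J}(k,L/JL).
\]
So $W'/JW'\to M/JM$ is injective on socles, hence injective. It splits, since
$W'/JW'$ is an injective $S/J$-module. Its complement $C$ is killed by $x_1$. But
$C$ is flat over $k[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2)$, because $M/JM$ is.
Therefore $C=\ker(x_1|_C)=x_1C=0$. So $M/JM$ is injective over $S/J$, which gives
\eqref{van}.

In case c) we have $S/\p\cong k[t]$. Take the approximation
$0\to\omega(1)\to A\to\p\to0$ defined by a generator $\eta$ of the rank one free
$k[t]$-module $\Ext^1(\p,\omega)=\Ext^2(S/\p,\omega)$. Since $\Ext^1(A,M)=0$, every
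element of $\Ext^2(S/\p,M)$ has the form $\varphi_*\eta$ with
$\varphi\in\Hom(\omega,M)$.

For $L$ MCM, $\Ext^i(S/\p,L)$ vanishes for $i<2$. For $i=2$ it is a twist of
$\Hom(S/\p,L/(x,y)L)$, where $x,y\in\p$ is a regular sequence. This has no
$\m$-torsion, so it is free over $k[t]$. It follows that the maps
$\Ext^2(S/\p,M_j)\to\Ext^2(S/\p,M_{j+1})$ are injective with free cokernel. So
$\Ext^2(S/\p,M)$ is graded free. A basis gives a map $W'\to M$, from a sum of
twists of $\omega$, that induces an isomorphism on $\Ext^2(S/\p,\cdot)$.

Let $C$ be the cone of this map. As $\Ext^3(S/\p,W')=0$, we have $\Ext^i(S/\p,C)=0$
for $i\le2$. Looking at the lowest nonzero local cohomology module of $C$, we deduce
$H^i_\p(C)=0$ for $i\le2$. Now $S$ is analytically irreducible of dimension three at
each maximal ideal, and $\dim S/\p>0$. So the Hartshorne--Lichtenbaum theorem
\cite[3.1]{H1} says that $H^i_\p$ vanishes on all modules for $i\ge3$. Since $C$
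lies in degrees $-1,0$, we get ${\bf R}\Gamma_\p C=0$. Hence
${\bf R}\Hom(k,C)=0$, and $\Ext^4(k,M)=\Ext^4(k,W')=0$. \done

\begin{stmt}{Corollary 4.2.}
Let $X$ be locally Gorenstein of dimension $n\ge3$. The following are equivalent:
condition {\em (D)}; every ACM vector bundle is a direct summand of a layered
sheaf; $\Omega^{n+1}k$ is a direct summand of a layered module.
\end{stmt}

\pf By $(4.1)$, the first and third statements each imply the second, and the second
contains the third. Let $0\to Y\to A\to\Omega^ik\to0$ be an approximation. At a prime
$\p\ne\m$ it splits. So $Y_\p$ is MCM of finite projective dimension, hence free.
Thus $A$ defines a vector bundle, and the second statement implies the first. \done

We now consider the condition

\begin{itemize}
\item[(E)] Every ACM sheaf on $X$ is a direct summand of a layered sheaf.
\end{itemize}

It lets us use the cofinality lemma of $K$-theory (compare \cite[II.7.2]{W}), whose
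proof we recall.

\begin{stmt}{Lemma 4.3.}
Let $\cL\subseteq\cC$ be classes of modules closed under extensions. Suppose that
for each $E\in\cC$ there is $E'\in\cC$ with $E\oplus E'\in\cL$. Then
$K_0(\cL)\to K_0(\cC)$ is injective. If $[E]$ lies in its image, then
$E\oplus F\in\cL$ for some $F\in\cL$.
\end{stmt}

\pf Suppose $[E]=[E_1]$ in $K_0(\cC)$, with $E_1\in\cL$. Summing the relations
involved gives exact sequences $0\to A_i\to B_i\to C_i\to0$ in $\cC$, for $i=1,2$,
with
\[
E\oplus B_2\oplus A_1\oplus C_1\cong E_1\oplus B_1\oplus A_2\oplus C_2 .
\]
Add complements to $A_i$ and $C_i$, and the same summands to $B_i$. This preserves
the isomorphism and puts all six modules in $\cL$. Then $E\oplus F\in\cL$ for
$F=B_2\oplus A_1\oplus C_1$. If $E\in\cL$, we also get $[E]=[E_1]$ in $K_0(\cL)$.
If $[E]=[E_1]-[E_2]$ with $E_1,E_2\in\cL$, apply this to $E\oplus E_2$. \done

\begin{stmt}{Theorem 4.4.}
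{\em a)} Assume {\em (E)}. Two subschemes $V,V'$ lie in one biliaison class if and
only if, for some $a$,
\[
T(I_V)\cong T(I_{V'}(a))\quad\mbox{and}\quad[I_V]=[I_{V'}(a)]\ \mbox{ in }\Kb .
\]
Every pair $(T,\kappa)$, with $T$ admissible and $\kappa\in\Kb$ of rank one and
$c_1(\kappa)=0$, comes from some $I_V(a)$.

{\em b)} Assume {\em (E)}. Then {\em (A)} and {\em (R$_X$)} are both equivalent to
the vanishing of $[S/\p]$ in $\Kb$ for all homogeneous primes $\p$ of height $\ge2$.

{\em c)} Conversely, if $X$ is nonsingular of dimension $\ge3$ and the criterion
in {\em a)} holds for locally Cohen--Macaulay subschemes, then {\em (E)} holds.
\end{stmt}

\pf a) Necessity follows from $(1.1)$, $(1.3)$ and $(2.1)$. By the resolution
theorem, $K$ is also the Grothendieck group of MCM modules. So $(4.3)$ identifies
$G'$ with the subgroup $\Lambda/(1-h)\Lambda$ of $\Kb$.

Suppose the two conditions hold, and put $T=T(I_V)$. Take covers $N\to I_V$ and
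$N'\to I_{V'}(a)$ of ${\mathcal N}$-type, and form the sequences \eqref{EN}, with
kernels $E$ and $E'$. Then $[E]-[E']\in\Lambda$. Let $P\to E$ be a surjection from
a free module. We get surjections
\[
N\oplus W\oplus P\to N_T\oplus E,\qquad N'\oplus W\oplus P\to N_T\oplus E .
\]
Their kernels $E\oplus\Omega E$ and $E'\oplus\Omega E$ have classes in $\Lambda$.
By $(4.3)$, both maps become covers after adding layered summands to their sources.
Thus $I_V\equiv I_{V'}(a)+\gamma$ for some $\gamma$. The image of $\gamma$ in $\Kb$
is zero, so $\gamma=0$, and $(1.3)$ applies.

Given $(T,\kappa)$, write $\kappa-[N_T]=[E]-r[S]$ with $E$ MCM. This is possible
because $[E']+[\Omega E']$ is a multiple of $[S]$ for every MCM module $E'$. Now
apply $(1.4)$ to $N_T\oplus E$ and $\gamma=r[S]$.

b) The twists of the classes $[S/\p]$ with $\hgt\p\ge2$ generate the kernel of
$\Kb\to\ZZ\oplus\Cl$. Indeed, modulo these classes $h$ acts trivially, and the group
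is generated by $[S]$ and the $[S/\p]$ with $\hgt\p=1$. Moreover the divisor of a
form $f$ has class $[S/f]=0$. So if the stated classes vanish, the second condition
in a) is automatic. Then (R$_X$) holds, and with it (A). Conversely, assume (A), and
realize the pair $(0,[S]+[S/\p])$ by $I_V(a)$. Since $V$ is in the class of a
complete intersection, $[S/\p]=0$.

c) Proposition $3.4$ gives (D). All ACM sheaves on $X$ are locally free, so $(4.2)$
gives (E). \done

\section{Applications I: Computing biliaison classes}

Let $G_0(X)$ be the Grothendieck group of coherent sheaves, which is the quotient of
$K$ by the classes $[k(j)]$. We will use that $V\mapsto[\cO_V]$ induces a surjection
from the Chow group $\CH_i(X)$ onto the $i$th graded piece of $G_0(X)$, filtered by
dimension of support \cite[15.1.5]{F}.

\begin{stmt}{Theorem 5.1.}
Let $X$ be a nonsingular ACM surface, of any codimension, that contains a line. Then
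{\em (E)} holds, and the cycle class gives a bijection from the biliaison classes of
zero-schemes onto
\[
\CH_0(X)/\langle\,H\cdot C : C\subseteq X\mbox{ an ACM curve}\,\rangle .
\]
If $X$ is rational, there is only one class.
\end{stmt}

\pf Let $I$ be the ideal of the line, let $B=S/I$, and let $\p$ be the ideal of a
point on the line. We have exact sequences
\[
0\to I\to\p\to B(-1)\to0,\qquad0\to\omega(1)\to I^\omega(1)\to B(-1)\to0 .
\]
As in \cite[2.10]{CDH}, form their fibre product over $B(-1)$. It is an extension of
$I^\omega(1)$ by $I$, hence layered, and it is an MCM approximation of $\p$. So (E)
holds by $(4.1)$.

An elementary biliaison $V'\sim V+mH$ on $C$ gives
$[\cO_{V'}]-[\cO_V]=m[\cO_{C\cap H}]$. Taking $c_2$ shows that our map is well
defined. It is surjective, since the negative of a point is effective modulo $H^2$.

Finally, $[k]=(1-h^{-1})^2[B]$ vanishes in $\Kb$, so $\Kb$ is a quotient of $G_0(X)$.
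The resulting map $\CH_0(X)\to\Kb$ sends $H\cdot C$ to $(1-h^{-1})[S/I_C]=0$ when $C$
is ACM. So our map is injective by $(4.4)$. If $X$ is rational, then
$\CH_0(X)=\ZZ$ is generated by a hyperplane section of the line. \done

The last statement covers all nonsingular rational normal surface scrolls, the
Castelnuovo and Bordiga surfaces, and the del Pezzo surfaces of degrees $3$ to $7$.
The case of degree $3$ was asked about in \cite{H3}.

In higher dimension we use the following lemma. Its proof is the Koszul argument
behind the generation theorems of Schoutens \cite{Scho} and Takahashi \cite{T}. In
this section we need only the case $R=S$.

\begin{stmt}{Lemma 5.2.}
Let $S$ be Gorenstein, and let $R$ be the endomorphism ring of a nonzero MCM module.
Assume $R$ is MCM over $S$, and let $\cC$ be the class of graded $R$-modules that are
MCM over $S$. Let $\cC'\subseteq\cC$ contain the projective modules and be closed
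under twists and extensions. Assume:
\begin{itemize}
\item[{\em (i)}] each $F\in\cC'$ fits into exact sequences $0\to F'\to P'\to F\to0$
and $0\to F\to P''\to F''\to0$, with $P',P''$ projective and $F',F''\in\cC'$;
\item[{\em (ii)}] the thick subcategory of the derived category generated by $\cC'$
contains all modules supported on the singular locus of $\operatorname{Spec}S$.
\end{itemize}
Then every module in $\cC$ is a direct summand of one in $\cC'$.
\end{stmt}

\pf The trace gives $\Hom_S(R,S)\cong R$. So by Buchweitz's theorem \cite[4.4.1]{Bu},
the bounded derived category of graded $R$-modules modulo perfect complexes is the
stable category of $\cC$. By (i), the summands of modules in $\cC'$ form a thick
subcategory there.

Let $x_1,\dots,x_r$ be forms defining the singular locus. Modules in $\cC$ are
locally projective outside this locus. So each $x_i$ acts nilpotently on each object
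of the stable category, and that object is, up to twist, a summand of the cone of a
power of $x_i$. Repeating this, a twist of any $E\in\cC$ is a summand of the Koszul
complex of $E$ on suitable powers of $x_1,\dots,x_r$. This complex lies in our thick
subcategory by (ii). \done

Suppose $R=S$, and $\cC'$ consists of the modules filtered by a set of rank one MCM
modules that contains $S$ and is closed under twists and duals. By the horseshoe
lemma and duality, (i) holds as soon as each member of the set has a first syzygy in
$\cC'$.

\begin{stmt}{Theorem 5.3.}
The Segre variety $(\PP^1)^n$ satisfies {\em (E)} for every $n\ge2$. For $n=3$, two
curves lie in one biliaison class if and only if their Rao modules are isomorphic up
to twist and their degrees have the same parity. Every graded $S$-module of finite
length occurs, up to twist, with both parities.
\end{stmt}

\pf Consider the sheaves $\cO(a_1,\dots,a_n)$ for which the set
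$\{a_1,\dots,a_n\}$ consists of consecutive integers. They are closed under twists
and duals. They are ACM by the K\"unneth formula, since either all $a_i\ge0$, or all
$a_i\le-2$, or some $a_i=-1$. Let $\cC'$ consist of the modules they filter.

To check (i), twist and reorder so that $a_1\ge\dots\ge a_n=0$. Apply the surjections
$\cO_{\PP^1}^{a_i+1}\to\cO_{\PP^1}(a_i)$ one factor at a time, starting with $i=1$.
We get a surjection from a trivial bundle. Its kernel is filtered by the sheaves
$\cO(0,\dots,0,-1,a_{i+1},\dots,a_n)$ with $i<n$, which belong to our set.

A point $p$ is the intersection of $n$ fibres of the projections. The terms of their
Koszul complex are sums of sheaves in our set. Applying $H^0_*$ gives a complex of
MCM modules of length $n$, which resolves $S/I_p$ by the acyclicity and depth lemmas.
Since $k$ is the quotient of $S/I_p$ by a regular element, (ii) holds. This proves
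(E), and shows that $[k]=0$ in $\Kb$.

Now let $n=3$. The same argument shows that the coordinate rings of the three kinds
of lines have classes $\ell_1,\ell_2,\ell_3$ in $\Lambda$. So points have class zero
in $\Kb$. Hyperplane sections of the quadric surfaces give $\ell_i+\ell_j=0$ in $\Kb$
for $i\ne j$. Hence the $\ell_i$ coincide and are killed by $2$, and
$[I_V(a)]=[S]-(\deg V)\ell_1$. Every surface in $X$ has even degree, so biliaison
preserves the parity of the degree. Comparing a line with a complete intersection in
$(4.4)$ gives $\ell_1\ne0$. Both assertions now follow from $(4.4)$. \done

\begin{stmt}{Theorem 5.4.}
Let $X\subseteq\PP^{n+1}$ be a normal hypersurface. Suppose $X$ contains linear spaces
$\Pi_1,\dots,\Pi_r$ of dimension $n-1$, with $r\ge1$, whose union contains the
singular locus. Then {\em (E)} holds. On the Segre cubic threefold, in characteristic
zero, the biliaison class of a curve is determined by its Rao module up to twist.
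\end{stmt}

\pf We may assume $\deg X\ge2$. If $I=(x,y)$ is the ideal of $\Pi_i$, then the
equation of $X$ has the form $xf+yg$. The corresponding $2\times2$ matrix
factorization \cite{E} shows that $I$ and its dual are syzygies of each other, up to
twist. Let $\cC'$ consist of the modules filtered by twists of $S$, of these ideals,
and of their duals. Then (i) holds. For each homogeneous prime $\p$ in the singular
locus, $S/\p$ has a finite free resolution over one of the polynomial rings $S/I$.
This gives (ii), hence (E).

The Segre cubic has ten nodes, which lie on its fifteen planes. The complement of the
planes is the moduli space of six distinct ordered points on $\PP^1$
\cite[\S9.4]{Do}, an open subset of ${\mathbb A}^3$. So $\CH_1$ and $\CH_0$ are
generated by lines and points in the planes. The classes of these lines and points,
and of $k$, have the form $(1-h^{-1})^j[S/I]$ with $j\ge1$. They vanish in $\Kb$, and
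$(4.4)$b) applies. \done

\head{Remark 5.5.} We do not know whether $(4.4)$c) extends to surfaces. Nor do we
know whether (E) holds on every nonsingular surface in $\PP^3$ that contains an ACM
curve other than a hypersurface section.

\section{Applications II: Gaeta's theorem without Rao's}

We end by showing that (D) cannot be omitted from $(3.3)$. In particular, the
hypothesis in \cite[4.7]{CH} that orientable ACM sheaves be layered cannot be
weakened to (B).

\begin{stmt}{Theorem 6.1.}
Let $X\subseteq\PP^1\times\PP^3\subseteq\PP^7$ be defined by $sxyz=tw^3$, where $s,t$
and $x,y,z,w$ are coordinates on the two factors. Then $X$ is a normal arithmetically
Gorenstein threefold on which the ACM curves form one biliaison class. However, the
curves whose Rao module has length one form more than one class.
\end{stmt}

\pf {\em Step 1. The geometry of $X$.} The locus $w=xyz=0$ is a union of three
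quadric surfaces $Q\cong\PP^1\times\PP^1$ in $X$. The singular locus consists of six
lines, each a ruling of one of these quadrics. They are the three lines where two of
the quadrics meet, and the three lines $s=0$. So $X$ is normal.

Say that $\cO(a,b)$ has {\em weight} $a-b$. On $\PP^1\times\PP^3$, a line bundle has
$H^1_*=0$ if its weight is $\ge-1$, has $H^3_*=0$ if its weight is $\le3$, and always
has $H^2_*=0$. So a sheaf on $X$ is ACM if it is the cokernel of an injective map on
$\PP^1\times\PP^3$, from a sum of line bundles of weight $\le3$ to a sum of line
bundles of weight $\ge-1$. The ideal of $X$ has weight $2$. Hence $X$ is ACM, and the
sheaves $\cO_X(a,b)$ of weights $-1,0,1$ are ACM. By adjunction
$\omega_X=\cO_X(-1,-1)$.

\medskip
{\em Step 2. Condition {\em (D)} fails.} The fibre $X_1$ over $s=t$ is the cubic
surface $xyz=w^3$. Its coordinate ring $k[u_1^3,u_2^3,u_3^3,u_1u_2u_3]$ is a
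simplicial normal toric ring. Its rank one reflexive modules are summands of
$k[u_1,u_2,u_3]$, so they are MCM. A rank one ACM sheaf on $X$ restricts to a rank
one reflexive sheaf on the Cartier divisor $X_1$, and restriction is exact on ACM
sheaves. Therefore $H^1_*(\cF|_{X_1})=0$ for every summand $\cF$ of a layered sheaf.

The map $\cO_X^4\to\cO_X(0,1)$ given by $x,y,z,w$ is surjective on $H^0_*$. So its
kernel is an ACM vector bundle. This kernel restricts to
$\Omega^1_{\PP^3}(1)|_{X_1}$, which has $H^1_*\ne0$. By $(4.1)$, $\Omega^2k$ is not
accessible. Applying $(3.4)$ to $T=k[-2]$ proves the last assertion of the theorem.

\medskip
{\em Step 3. A smaller category.} To prove (A), we establish a version of (E) in a
smaller category. Let $R$ be the endomorphism ring of $H^0_*(\cO_X\oplus\cO_X(-1,0))$.
It is MCM by Step 1. Put
\[
\Psi(\cF)=H^0_*(\cF)\oplus H^0_*(\cF(1,0)),
\]
a graded $R$-module. By Morita equivalence on $X$, graded $R$-modules modulo those of
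finite length are the coherent sheaves on $X$. Thus $\Psi$ identifies the class $\cC$
of $(5.2)$, with its exact sequences, with the class of sheaves $\cF$ for which both
$\cF$ and $\cF(1,0)$ are ACM. The projective objects are the sums of line bundles
$\cO_X(a,b)$ of weights $0$ and $-1$. The functor $\cF\mapsto\cF^\vee(-1,0)$ is an
exact duality on $\cC$ that preserves projectives.

The ideal sheaf in $X$ of the quadric $x=w=0$ is the cokernel of
\[
\varphi=\begin{pmatrix}w&syz\\-x&-tw^2\end{pmatrix}:
\ \cO(0,-2)\oplus\cO(-1,-3)\to\cO(0,-1)^2
\]
on $\PP^1\times\PP^3$, and $\det\varphi$ is the equation of $X$. The other two
quadrics are similar. Say that a sheaf has {\em type} $a$ if it is the cokernel of one
of these three matrices or their adjugates, tensored with some $\cO(b,c)$ so that it
maps weight $a+2$ to weight $a+1$. Such a sheaf has rank one, and $\cI_Q$ has type $0$.
By Step 1, types $-2,\dots,1$ are ACM, so types $-2,-1,0$ lie in $\cC$.

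The matrix factorizations and the Euler sequence of $\PP^1$ give, for each sheaf
${\mathcal J}_a$ of type $a$, exact sequences on $X$
\[
0\to{\mathcal J}_{a+1}\to{\mathcal P}_{a+1}\to{\mathcal J}_a\to0,\qquad
0\to{\mathcal J}_{a-2}\to{\mathcal J}_{a-1}^{\,2}\to{\mathcal J}_a\to0 .
\]
Here ${\mathcal J}_b$ has type $b$, and ${\mathcal P}_{a+1}$ is a sum of two line
bundles of weight $a+1$. Taking determinants in the first sequence shows that
${\mathcal J}_a^\vee(-1,0)$ has type $-a-2$.

Let $\cC'$ consist of the sheaves filtered by projectives and by sheaves of types
$-2,-1,0$. It is stable under the duality. The first sequence gives syzygies in $\cC'$
for types $-2$ and $-1$. For type $0$, compose
${\mathcal P}_0^2\to{\mathcal J}_{-1}^2\to{\mathcal J}_0$; the kernel is filtered by
types $0$ and $-2$. So $\cC'$ satisfies $(5.2)$(i).

\medskip
{\em Step 4. Generation.} Let $\cL$ be the class of sheaves filtered by rank one
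members of $\cC$, so that $\cC'\subseteq\cL$. Let $K_R=K_0(\cC)$ be the Grothendieck
group of graded $R$-modules, and let $\Lambda_R\subseteq K_R$ be generated by $\cL$.
Call an $R$-module {\em good} if it lies in the thick subcategory generated by $\cC'$
and its class lies in $\Lambda_R$.

For $a=0,-1$, the module $\Psi(\cO_Q(a,0))$ is good, since $\cI_Q(a,0)$ and
$\cO_X(a,0)$ lie in $\cC'$. Let $p\in Q$, and let $\lambda$ and $\mu$ be the two rulings
through $p$, with $\mu$ lying in a fibre over $\PP^1$. The sequences
\[
0\to\cO_Q(-1,0)\to\cO_Q\to\cO_\mu\to0,\quad
0\to\cO_Q(-1,-1)\to\cO_Q(-1,0)\to\cO_\lambda(-1)\to0
\]
remain exact under $\Psi$. So $\Psi(\cO_\lambda)$ and $\Psi(\cO_\mu)$ are good.

Divide these two modules by a linear form that cuts out $p$ on both lines. The
quotients $M_\lambda$ and $M_\mu$ are good, and their classes lie in $(1-h)\Lambda_R$.
Both embed in $\Psi(\cO_p)$. The two components of $M_\lambda$ occupy the degrees
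$\ge0$ and $\ge-1$, while those of $M_\mu$ both occupy the degrees $\ge0$. Using a
linear form that does not vanish at $p$, we get inclusions
\[
M_\lambda(-1)\subseteq M_\mu\subseteq M_\lambda .
\]
The two quotients have dimension one and lie in different components. Since $R$ is a
sum of two indecomposable projectives, these are all the simple graded $R$-modules up
to twist. So every module of finite length is good, with class in $(1-h)\Lambda_R$.

A sheaf supported on the singular locus is filtered by twists of sheaves
$\cO_\lambda$, $\cO_\mu$ and $\cO_p$. Hence $(5.2)$(ii) holds. By $(5.2)$, Lemma $4.3$
applies to $\cL\subseteq\cC$. In particular $\Lambda_R=K_0(\cL)$, and there is a natural
map $\Lambda_R/(1-h)\Lambda_R\to G'$.

\medskip
{\em Step 5. Classes of curves.} By Step 4, $\Kb_R=K_R/(1-h)\Lambda_R$ is a quotient of
$G_0(X)$. The open set $tw\ne0$ of $X$ is a three-dimensional torus. Its complement
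consists of the three quadrics, the three planes $t=xyz=0$, and the plane $s=w=0$. So
$\CH_1(X)$ and $\CH_0(X)$ are generated by lines and points on these surfaces.

For each of the four planes $\Pi$, one of $s,t$ generates $\cO_\Pi(1,0)\cong\cO_\Pi$.
Hence $\cI_\Pi$ and $\cI_\Pi(1,0)$ are ACM, that is, $\cI_\Pi\in\cL$. It follows that
lines and points in $\Pi$ have class zero in $\Kb_R$. On each quadric we may take $\mu$
inside one of the planes $t=0$. Then
$[\cO_\lambda]+[\cO_\mu]-[\cO_p]=(1-h^{-1})[\cO_Q]$ shows that $[\cO_\lambda]=0$ too.
Thus every sheaf of dimension $\le1$ has class zero, and $[\cI_V]=[\cO_X]$ in $\Kb_R$
for every curve $V$.

\medskip
{\em Step 6. Condition {\em (A)} holds.} Let $V$ be an ACM curve. By $(2.1)$, $I_V$ has a
cover by an MCM module with free kernel. Extend this module by twists of
$L=H^0_*(\cO_X(1,0))$, using generators of its $\Ext^1$ into $L$. Since $\Ext^1(L,L)=0$,
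we obtain
\[
0\to\cF\to\cE\to\cI_V\to0,
\]
where $\cE$ is ACM, $\cF$ is filtered by line bundles of weights $0$ and $1$, and
$\Ext^1(H^0_*(\cE),L)=0$. By Serre duality, $H^2_*(\cE(-1,0))=0$. The Euler sequence
$0\to\cE(-1,0)\to\cE^2\to\cE(1,0)\to0$ then gives $H^1_*(\cE(1,0))=0$. So $\Psi(\cE)$ has
depth at least $3$, and a surjection onto it from a projective module gives
\[
0\to{\mathcal K}\to{\mathcal P}\to\cE\to0\qquad\mbox{with }{\mathcal K}\in\cC .
\]

The Euler sequence also gives $[\cO_X(1,0)]=2[\cO_X]-[\cO_X(-1,0)]$, both in $G_0(X)$ and
in $G'$. So some $\beta\in\Lambda_R$ has image $[\cF]$ in both groups. By Step 5,
\[
[{\mathcal K}]=[{\mathcal P}]-\beta-[\cO_X]\quad\mbox{in }\Kb_R .
\]
In particular $[{\mathcal K}]\in\Lambda_R$. By $(4.3)$, ${\mathcal K}\oplus\cF_1\in\cL$ for
some $\cF_1\in\cL$. Thus ${\mathcal P}\oplus\cF_1\to\cE$ is a cover, and $I_V$ is
resolvable. Mapping the last equation to $G'$ gives
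\[
\chi(I_V)=[{\mathcal P}\oplus\cF_1]-[{\mathcal K}\oplus\cF_1]-[\cF]=[S].
\]
By $(3.1)$a), all ACM curves lie in one biliaison class. \done

\end{document}
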